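# PORTFOLIO TURNPIKES IN INCOMPLETE MARKETS: AN EXACT CRITERION

Claude

*Autonomous unpublished manuscript*

We consider a small trader with a general utility function $U$ and a long horizon, who invests in an incomplete factor market under a closed constraint. The turnpike property says that he behaves like a trader with power utility $x^\gamma/\gamma$. For $\gamma\neq0$ we give a necessary and sufficient condition for it. The condition is implied by $\log|U(x)|/\log x\to\gamma$, and for all but countably many $\gamma$ the two are equivalent. Neither regular variation nor concavity is needed. A trader whose elasticity oscillates between nonzero bounds of the same sign may have no turnpike. We show that he still behaves like a power investor for a set of horizons of density one, with an explicit exponent that depends on the horizon. The constraint need not be convex for positive exponents; for negative ones we assume convexity.

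**Introduction.** Hu, Imkeller and Müller [8] solved the problem of utility maximization under closed constraints for the exponential, power and logarithmic utilities. In these cases wealth factors out of the value function, and what remains is a backward stochastic differential equation (BSDE). For other utilities there is no such factorization. In this paper we ask which traders are nevertheless described by the power utility BSDE when the horizon is long.

This is the turnpike problem. We answer it for nonzero exponents, in markets with bounded coefficients and a uniformly mixing factor. Section 2 treats power utility and its optimal growth rate $\Lambda(\gamma)$. In Section 3 we show that a general trader selects his exponent through a maximization problem on an interval. In Section 4 we deduce that the turnpike property holds if and only if the value function has the growth rate $\Lambda(\gamma)$, and we turn this into a condition on $U$ alone (Theorem 12). In Section 5 we describe traders who have no turnpike (Theorem 16).

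The method is as follows. A trader with a little more capital can copy a given strategy and absorb the difference in a small drift of the stock noise. Over a horizon $T$ the required drift is of order $1/T$. Girsanov's theorem then expresses the elasticity of the value function as a time average of that noise. A time average can be identified by large deviation estimates, and these do not see factors $e^{o(T)}$ in the utility. In this way we obtain the exact local form of the value function from its exponential growth rate. The use of a small drift is borrowed from coupling by change of measure [1].

Turnpike theorems go back to Mossin [16], Leland [14], Hakansson [6] and Ross [19]. In discrete time, Huberman and Ross [10] tied the property to regular variation of the marginal utility. In continuous time, constant coefficients are treated in [3, 9], and Dybvig, Rogers and Back [4] treat complete markets under regular variation. For incomplete markets the closest results are those of Guasoni, Kardaras, Robertson and Xing [5], continued in [18]. They assume that $U$ is concave, that $U'(x)/x^{\gamma-1}$ converges, and that trading is unconstrained. In contrast to these papers, we allow constraints, use no duality, and prove a converse. To our knowledge, Theorems 12 and 16 are new even in the Black–Scholes model. On the other hand, [5] covers logarithmic utility and unbounded coefficients, which we do not.

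The long-run power problem belongs to risk-sensitive control [2]. Its ergodic BSDE appears, for convex constraints, in Liang and Zariphopoulou [15]. The duality between $\Lambda$ and the large deviations of wealth is due to Pham [17] and to Hata, Nagai and Sheu [7]. We prove the versions of these facts that we need.

## 1. Preliminaries and the market model.

Let $W=(W^1,W^2)$ be a Brownian motion on $[0,\infty)$ with values in $\mathbb R^{m_1}\times\mathbb R^{m_2}$, and let $(\mathcal F_t)$ be its completed filtration. We write $\mathcal E$ for the stochastic exponential, $\Pi_C(a)$ for the set of points of a closed set $C$ nearest to $a$, and $\operatorname{osc}=\sup-\inf$. The letter $K$ denotes positive constants that do not depend on the horizon, the initial state or the strategy.

The factor $(v_t)$ is a continuous process in a Polish space, started at $v$. It is an adapted, jointly measurable functional of $(v,W^2)$, and $v_{s+\cdot}$ is the same functional of $(v_s,W^2_{s+\cdot}-W^2_s)$. There is a bond with constant rate $r\ge0$, and there are $d$ stocks with

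$$\frac{dS^i_t}{S^i_t}=(r+b^i(v_t))\,dt+\sigma^i(v_t)\,dW_t .$$

Here $b$ and $\sigma=(\sigma_1,\sigma_2)$ are bounded and Borel, and $\sigma_1$ is the block that multiplies $W^1$. The proportions of wealth invested in the stocks must lie in a closed set $\tilde C\subset\mathbb R^{1\times d}$.

**ASSUMPTION 1.**

(i) The factor has an invariant law $\mu$, and $K^{-1}\mu\le P(v_1\in\cdot)\le K\mu$ for all $v$.

(ii) $\sigma_1\sigma_1^{tr}\ge K^{-1}I_d$.

(iii) Some $\pi_0\in\tilde C$ satisfies $g:=\int(\pi_0b-\frac12|\pi_0\sigma|^2)\,d\mu>0$.

Condition (i) holds for a constant factor, which gives the Black–Scholes model. It also holds for smooth elliptic diffusions on a torus, or reflected in a smooth bounded domain. Condition (ii) says that no portfolio is perfectly correlated with the factor. Condition (iii) says that some portfolio outgrows the bond.

A *strategy* is a predictable $\tilde C$-valued process $\pi$ with $\int_0^t|\pi_s|^2ds<\infty$ a.s. for all $t$. Put $\theta=\sigma^{tr}(\sigma\sigma^{tr})^{-1}b$, which is bounded, and

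$$\rho=(\rho^1,\rho^2)=\pi\sigma(v_\cdot),\qquad C_t=\tilde C\sigma(v_t).$$

Unit capital grows to $X^\pi_t=\exp G^\pi_t$, where

$$G^\pi_t=rt+\int_0^t\rho_s(dW_s+\theta_s\,ds)-\frac12\int_0^t|\rho_s|^2ds .$$

We often drop the index $\pi$.

**DEFINITION 2.** A *utility function* is a continuous nondecreasing function $U$ on $(0,\infty)$ such that $u(y)=|U(e^y)|$ satisfies

$$u(y+h)\le K(1\vee e^{\bar\gamma h})\,u(y),\qquad y,h\in\mathbb R,\tag{1}$$

in one of the following two cases.

(P) $U>0$ and $0<\bar\gamma<1$.

(N) $U<0$ and $\bar\gamma<0$. In this case we assume that $\tilde C$ is convex and contains $0$.

After adding a constant, case (P) includes every concave utility that is bounded below and has asymptotic elasticity less than one in the sense of [13]. Case (N) includes every concave utility with $U(\infty)=0$ and bounded relative risk aversion.

The value function is $V_T(x,v)=\sup_\pi E[U(xX^\pi_T)]$. We write "opt" for the supremum over strategies in case (P) and for the infimum in case (N), so that

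$$|V_T(e^y,v)|=\operatorname{opt}E[u(y+G_T)].$$

Fix $\beta<1$ with $\beta/\bar\gamma>1$, and let $\Gamma$ be the closed interval between $0$ and $\beta$.

For $0<\gamma<1$, Itô's formula gives $E[e^{\gamma G_t}]\le e^{Kt}$ for all strategies. Hence there are $p>1$ and $\varepsilon>0$ such that, for bounded $t$,

$$E[(1\vee e^{\bar\gamma G_t})^p]\le K,\qquad E[(1\wedge e^{\bar\gamma G_t})^{-\varepsilon}]\le K.\tag{2}$$

In case (P), the first bound holds for all strategies and the second for $\pi_0$. In case (N), the first holds for $\pi=0$ and the second for all strategies.

**LEMMA 3.** *Let $\Phi(y,v)>0$ be Borel and continuous in $y$, with*

$$\Phi(y+h,v')\le K_0(1\vee e^{\bar\gamma h})\Phi(y,v)\quad\text{for all }y,h,v,v'.\tag{3}$$

*Put $\Phi_T(y,v)=\operatorname{opt}E[\Phi(y+G_T,v_T)]$.*

(a) *$\Phi_T$ is Borel, and $\Phi_T(y,v)=\operatorname{opt}E[\Phi_{T-s}(y+G_s,v_s)]$ for $s\le T$.*

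(b) *$\Phi_T$ satisfies* (3) *with a constant that depends only on $K_0$, $\bar\gamma$ and the market.*

PROOF. (a) Call a strategy *simple* if it is bounded and piecewise constant on a deterministic grid. We show that simple strategies suffice.

In case (P), approximate $\pi$ in $L^2(0,T)$, in probability, by simple processes. Project these measurably onto $\tilde C$ and use Fatou's lemma.

In case (N), let $\pi$ have finite cost, and switch to the bond at the time $\tau$ when $\int|\pi|^2ds$ reaches $L$. By the conditional form of (2), this adds at most $K_TE[\Phi(y+G_T,v_T);\tau<T]$ to the cost, which vanishes as $L\to\infty$. Then replace the stopped strategy by its delayed averages over a fine grid. These stay in $\tilde C$ and obey the same bound $L$, so all exponential moments of $G_T$ stay bounded and the costs converge.

By separability, a countable family of simple strategies serves for all $(y,v)$. So $\Phi_T$ is Borel. One inequality of the dynamic programming principle follows by conditioning on $\mathcal F_s$. The other follows by pasting nearly optimal members of the family.

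(b) For $v'=v$ the inequality is inherited from $\Phi$. It remains to compare different states at the same $y$.

By (2), $K^{-1}\Phi\le\Phi_T\le K\Phi$ for $T\le1$. This settles such $T$, and with (a) it gives $\Phi_{T-1}\le K\Phi_T$ for $T\ge1$. Put $\varphi=\Phi_{T-1}(y,\cdot)$, a bounded function. By (a), (2), Hölder's inequality and Assumption 1(i),

$$K^{-1}\|\varphi\|_{L^q(\mu)}\le\Phi_T(y,v)\le K\|\varphi\|_{L^{p'}(\mu)},\qquad q=\frac{\varepsilon}{1+\varepsilon},\quad p'=\frac p{p-1}.$$

Let $\overline m$ and $\underline m$ be the supremum and infimum of $\Phi_T(y,\cdot)$. Then

$$\overline m\le K(\sup\varphi)^{1-q/p'}\|\varphi\|_{L^q(\mu)}^{q/p'}\le K\,\overline m^{\,1-q/p'}\,\underline m^{\,q/p'},$$

and so $\overline m\le K\underline m$. □

## 2. Power utility.

In this section $0<\gamma<1$ in case (P) and $\gamma<0$ in case (N). For Borel $\varphi$ with bounded logarithm, put

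$$\mathcal N_t\varphi(v)=\operatorname{opt}E[e^{\gamma G_t}\varphi(v_t)].$$

Following [8], consider on $[0,t]$ the BSDE

$$dY_s=Z_s\,dW_s+f(s,Z_s)\,ds,\qquad Y_t=\log\varphi(v_t),$$

with

$$f(s,z)=\frac{\gamma(1-\gamma)}2\operatorname{dist}^2\Big(\frac{z+\theta_s}{1-\gamma},C_s\Big)-\frac{\gamma|z+\theta_s|^2}{2(1-\gamma)}-\frac12|z|^2-\gamma r .$$

It has a unique solution with bounded $Y$. The BMO norm of $\int Z\,dW$ is bounded in terms of $t$, $\gamma$ and $\operatorname{osc}\log\varphi$. These facts are Kobylanski's existence theorem [12] together with the BMO and uniqueness arguments of [8] (proofs of Theorems 7 and 14). Those arguments use only that the terminal value and $f(\cdot,0)$ are bounded and that

$$|f(s,z)-f(s,z')|\le K(1+|z|+|z'|)|z-z'|.$$

Since the equation can be solved in the filtration of $W^2$, *the process $Z$ has no $W^1$-component*.

Put $a=(Z+\theta)/(1-\gamma)$, and choose a predictable $\rho^*\in\Pi_C(a)$ by Lemma 11 of [8]. For every strategy, Itô's formula gives

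$$e^{\gamma G_s+Y_s-Y_0}=\mathcal E\Big(\int(\gamma\rho+Z)\,dW\Big)_s\,e^{-\gamma(1-\gamma)A_s/2},\tag{4}$$

where

$$A_s=\int_0^s\big(|\rho-a|^2-\operatorname{dist}^2(a,C)\big)\,ds'\ge0.$$

For $\rho^*$, (4) is the stochastic exponential of a BMO martingale. It is therefore a martingale [11] and defines a probability $Q$. Under $Q$, the process $W^*=W-\int(\gamma\rho^*+Z)\,ds$ is a Brownian motion.

In case (N), convexity gives $(\rho-\rho^*)\cdot(a-\rho^*)\le0$. Hence

$$G^\pi-G^*=\int(\rho-\rho^*)\,dW^*-\frac12\int|\rho-\rho^*|^2ds-(\text{an increasing process}),\tag{5}$$

and $X^\pi/X^*$ is a $Q$-supermartingale. By (4) in case (P), and by (5) and Jensen's inequality in case (N), $\rho^*$ is optimal and $Y_s=\log\mathcal N_{t-s}\varphi(v_s)$.

We shall also use the entropy inequality. If a probability $Q'$ has density $\mathcal E(\int\nu\,dW)_t$, then

$$P(B)\log\frac1{Q'(B)}\le\frac12E\int_0^t|\nu_s|^2ds+\log2.\tag{6}$$

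**PROPOSITION 4.** *There are a number $\Lambda(\gamma)$ and a bounded Borel function $\psi=\psi^\gamma$ with $\mathcal N_te^\psi=e^{\Lambda(\gamma)t+\psi}$. If $\operatorname{osc}\log\varphi\le K_0$, then*

$$\operatorname{osc}(\log\mathcal N_t\varphi-\psi)\le Ke^{-t/K},$$

*with $K$ depending on $K_0$ and $\gamma$.*

PROOF. Apply Lemma 3 to $e^{\gamma y}\varphi(v)$, with $\gamma$ in place of $\bar\gamma$. It shows that $\operatorname{osc}\log\mathcal N_t\varphi$ is bounded in $t$.

Take two functions $\varphi,\varphi'$ and put $w=\log\varphi-\log\varphi'$. Linearizing the difference of the two BSDEs gives

$$\log\mathcal N_1\varphi(v)-\log\mathcal N_1\varphi'(v)=E_{Q'}[w(v_1)],$$

where $Q'$ has a drift $\nu$ with $|\nu|\le K(1+|Z|+|Z'|)$. The function $w$ lies above the midpoint of its range on a set of $\mu$-measure at least $1/2$, or else below it on such a set. By Assumption 1(i) and (6), $v_1$ falls in that set with $Q'$-probability at least $\delta$. Here $\delta>0$ depends on the oscillations of $\log\varphi$ and $\log\varphi'$, but not on $v$. So $\mathcal N_1$ contracts $\operatorname{osc}w$ by the factor $1-\delta/2$, and this can be iterated.

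Comparing $1$ with $\mathcal N_s1$, we see that $\log\mathcal N_t1$ converges uniformly modulo constants. Its limit $\psi$ satisfies $\mathcal N_te^\psi=\kappa_te^\psi$, where $\kappa$ is multiplicative and locally bounded. Comparing $\varphi$ with $e^\psi$ gives the estimate. □

With $\varphi=e^\psi$ the BSDEs for different $t$ are consistent, and they combine into the ergodic BSDE

$$d\psi(v_t)=Z^\gamma_t\,dW_t+\big(f(t,Z^\gamma_t)+\Lambda(\gamma)\big)\,dt .$$

Write $a^\gamma,\rho^\gamma,G^\gamma,X^\gamma,Q^\gamma$ for the associated objects $a,\rho^*,G^*,X^*,Q$. A superscript $\gamma$ on $X$ is always such a label. The left side of (4) becomes

$$\zeta^\pi_t=\exp\big(\gamma G^\pi_t+\psi(v_t)-\psi(v)-\Lambda(\gamma)t\big).$$

In particular, the density of $Q^\gamma$ on $\mathcal F_T$ is within a constant factor of $e^{\gamma G^\gamma_T-\Lambda(\gamma)T}$. We set $\Lambda(0)=0$, and in case (N) we let $X^0_t=e^{rt}$ be the bond.

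**PROPOSITION 5.**

(a) *$\Lambda$ is convex on $\Gamma$. Its one-sided derivatives at the two ends, taken from inside, span a compact interval $J\subset(r,\infty)$.*

(b) *If $\Lambda$ is differentiable at $\gamma\neq0$, then $G^\gamma_T/T\to\Lambda'(\gamma)$ in $Q^\gamma$-probability, uniformly in $v$.*

(c) *$\Lambda$ is strictly convex on $\Gamma$.*

PROOF. *Convexity.* In case (P) this is Hölder's inequality. In case (N), let $\gamma=\lambda\gamma_1+(1-\lambda)\gamma_2$, and average $\rho^{\gamma_1}$ and $\rho^{\gamma_2}$ with the weights $\lambda\gamma_1/\gamma$ and $(1-\lambda)\gamma_2/\gamma$. Since $G$ is concave in $\rho$,

$$\gamma G\le\lambda\gamma_1G^{\gamma_1}+(1-\lambda)\gamma_2G^{\gamma_2},$$

and Hölder's inequality applies again. These arguments work beyond $\beta$, so the derivative at $\beta$ is finite. Jensen's inequality gives $\Lambda(\gamma)\ge\gamma(r+g)$ in case (P), and $\Lambda(\gamma)\ge\gamma(r+\frac12\|\theta\|_\infty^2)$ in case (N). This proves (a), except for the bound $\min J>r$ in case (N).

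*Part* (b). In case (P),

$$E_{Q^\gamma}\big[e^{(\gamma'-\gamma)G^\gamma_T}\big]\le Ke^{(\Lambda(\gamma')-\Lambda(\gamma))T}.$$

In case (N) the same bound holds, with an extra factor $e^{|\gamma'|\sqrt T}$, if the expectation is restricted to $\{G_T^{\gamma'}\le G_T^\gamma+\sqrt T\}$. By (5), this event has $Q^\gamma$-probability at least $1-e^{-\sqrt T}$. Now use Chebyshev's inequality with $\gamma'$ on either side of $\gamma$.

*The bound $\min J>r$ in case* (N). It suffices to show $\Lambda'(\gamma)>r$ at each point of differentiability $\gamma<0$. Put $\Sigma_t=\int_0^t|\rho^\gamma|^2ds$.

Suppose that $\Sigma_1=0$ a.s. for $\mu$-almost every $v$. Start the factor from $\mu$. Then $e^{\psi(v_t)+(\gamma r-\Lambda(\gamma))t}$ is a martingale on $[0,1]$. Stationarity forces $\Lambda(\gamma)=\gamma r$, and then forces the martingale to be constant. Thus $Z^\gamma=0$ and $0\in\Pi_C(\theta/(1-\gamma))$. Hence $\pi_0b\le0$ $\mu$-a.e., contrary to Assumption 1(iii).

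Therefore, by Assumption 1(i), there is $\delta>0$ such that, given $\mathcal F_{2j}$, the increment $\Sigma_{2j+2}-\Sigma_{2j}$ exceeds $\delta$ with probability at least $\delta$. By (6) the same holds under $Q^\gamma$ with a smaller $\delta$. So $\Sigma_T\ge T/K$ with $Q^\gamma$-probability tending to one. Apply (5) with $\pi=0$, and the exponential supermartingale inequality. This gives $G^\gamma_T-rT\ge\Sigma_T/4-\sqrt T$ with $Q^\gamma$-probability tending to one. By (b), $\Lambda'(\gamma)>r$.

*Part* (c). This uses Lemma 6 below, whose proof relies only on (a). Suppose that $\Lambda$ is affine, with slope $c$, on an open interval containing $\gamma_1\neq\gamma_2$. Let $\iota=\gamma_ic-\Lambda(\gamma_i)$, which does not depend on $i$. Consider the wealth $X^{\gamma_1}$ in case (P), and $(X^{\gamma_1}+X^{\gamma_2})/2$ in case (N).

By (b) and (5), its logarithm $G_T$ and $G^{\gamma_1}_T$ are both within $\varepsilon T$ of $cT$ with $Q^{\gamma_1}$-probability tending to one. Hence, for large $T$,

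$$P(|G_T-cT|\le\varepsilon T)\ge e^{-(\iota+K\varepsilon)T}.$$

For $\delta<|\gamma_1-\gamma_2|/2$, the events $B_\delta(\gamma_1)$ and $B_\delta(\gamma_2)$ of Lemma 6 are disjoint. That lemma therefore bounds the same probability by $Ke^{-(\iota+\delta'-K\varepsilon)T}$. For small $\varepsilon$ this is a contradiction. □

In case (N), a buy-and-hold combination of wealth processes is again the wealth of a strategy, since $\tilde C$ is convex. In this case we call a strategy *$\gamma$-protected* if $X^\pi\ge\eta X^\gamma$ on $[0,T]$ for a fixed $\eta>0$. The constants $K$ may depend on $\eta$. In case (P) every strategy counts as $\gamma$-protected.

For a strategy and a number $\alpha>0$, put

$$M=\int\rho^1dW^1,\qquad N=\alpha T,\qquad \tau=\inf\{t:\langle M\rangle_t\ge N\},$$

and

$$B_\delta(\gamma)=\{\tau\le T,\ |M_\tau/N-\gamma|\le\delta\}.$$

The next lemma shows that the exponent can be read off from the noise.

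**LEMMA 6.** *Fix $c'\in(r,\min J)$ and $c''>\max J$. There is $\alpha>0$ with the following property. For $\gamma\in\Gamma\setminus\{0\}$ and $\delta>0$ there is $\delta'>0$, independent of $\eta$, such that every $\gamma$-protected strategy satisfies*

$$E\big[e^{\gamma G_T-\Lambda(\gamma)T};\ c'T\le G_T\le c''T,\ B_\delta(\gamma)^c\big]\le Ke^{-\delta'T}.$$

PROOF. On $\{\tau>T\}$, Assumption 1(ii) gives $\int_0^T|\rho|^2ds\le K\alpha T$. If also $G_T\ge c'T$ and $\alpha$ is small, then $\int_0^T\rho\,dW\ge(c'-r)T/2$. This event has probability at most $e^{-T/(K\alpha)}$. The weight in the expectation is at most $e^{KT}$, uniformly in $\gamma\in\Gamma$. We fix $\alpha$ so that $\{\tau>T\}$ contributes at most $e^{-T}$.

It remains to treat $B=\{\tau\le T,\ |M_\tau-\gamma N|>\delta N\}$.

In case (P), (4) bounds the weight by $K\mathcal E(L)_T$, where $L=\int(\gamma\rho+Z^\gamma)\,dW$. Since $Z^\gamma$ has no $W^1$-component, $\langle L,M\rangle=\gamma\langle M\rangle$. Hence, on $\{\tau\le T\}$,

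$$\mathcal E(L\pm\delta M^\tau)_T=\mathcal E(L)_T\exp\big(\pm\delta(M_\tau-\gamma N)-\delta^2N/2\big).$$

The left side has expectation at most one, so $E[\mathcal E(L)_T;B]\le2e^{-\delta^2N/2}$.

In case (N), protection bounds the weight by $K$ times the density of $Q^\gamma$. Put

$$L=\int(\rho-\rho^\gamma)\,dW^*,\qquad\Sigma=\langle L\rangle_T.$$

By (5), $L_T-\Sigma/2\ge\log\eta$. Therefore

$$E_{Q^\gamma}[e^{\Sigma/8}]\le\eta^{-1/2}E_{Q^\gamma}[\mathcal E(L/2)_T]\le\eta^{-1/2}.$$

Moreover, on $\{\tau\le T\}$,

$$M_\tau-\gamma N=\int_0^\tau\rho^1dW^{*,1}+\gamma\int_0^\tau\rho^1\cdot(\rho^{\gamma,1}-\rho^1)\,ds,$$

and the last term is at most $|\gamma|\sqrt{N\Sigma}$ in modulus. So on $B$, either the stochastic integral exceeds $\delta N/2$ in modulus, or $\Sigma\ge\delta^2N/(4\gamma^2)$. Both events have exponentially small $Q^\gamma$-probability, at a rate that does not depend on $\eta$. □

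## 3. General utility.

We return to the utility $U$. From now on, $\Phi_T(y,v)=|V_T(e^y,v)|$.

We do not assume that an optimal strategy exists. Given $x$, $v$ and horizons $T_n\to\infty$, we call strategies $\pi_n$ *asymptotically optimal* if

$$E[U(xX^{\pi_n}_{T_n})]\big/V_{T_n}(x,v)\to1.$$

Optimal strategies, when they exist, are a special case.

**DEFINITION 7.** The *turnpike property with exponent $\gamma$* holds along $(T_n)$ if the following two statements are true.

(i) Uniformly in $v,v'$ and locally uniformly in $x$,

$$\frac{V_{T_n}(x,v)}{V_{T_n}(1,v')}\to x^\gamma e^{\psi^\gamma(v)-\psi^\gamma(v')}.$$

(ii) For all $x,v,t$, all asymptotically optimal strategies satisfy

$$\int_0^t\operatorname{dist}^2\Big(\rho_{n,s},\ \Pi_{C_s}\Big(\frac{Z^\gamma_s+\theta_s}{1-\gamma}\Big)\Big)\,ds\to0\quad\text{in }P\text{-probability}.$$

To find the exponent, define

$$I(c)=\max_{\gamma\in\Gamma}\big(\gamma c-\Lambda(\gamma)\big),\qquad c\in\mathbb R.$$

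By Proposition 5, $I$ is continuously differentiable. For $\gamma$ in the interior of $\Gamma$, we have $I'(c)=\gamma$ exactly when $c$ belongs to the subdifferential $\partial\Lambda(\gamma)$. This subdifferential is a compact interval in the interior of $J$.

Wealth grows at the rate $c$ with a probability of about $e^{-TI(c)}$. So the expected utility should be dominated by the rates that maximize

$$h_T(c)=\frac1T\log u(cT)-I(c),\qquad c\in J.$$

Write $h_T^*=\max_Jh_T$. By (1),

$$|h_T(c)-h_T(c')|\le K|c-c'|+K/T,\qquad\sup_J|h_{T-s}-h_T|\to0\quad\text{for fixed }s.\tag{7}$$

**THEOREM 8.** *Let $T_n\to\infty$, and let $\gamma\ne0$ lie between $0$ and $\bar\gamma$, the value $\bar\gamma$ included. Suppose that, for all $c_n\in J$,*

$$h_{T_n}(c_n)-h^*_{T_n}\to0\quad\Longrightarrow\quad I'(c_n)\to\gamma.\tag{8}$$

*Then the turnpike property with exponent $\gamma$ holds along $(T_n)$.*

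PROOF. By (7), condition (8) also holds along $T_n-j$ for each integer $j\ge0$. By Lemma 11 below, it is therefore enough to show that

$$\Phi_{T_n}(y_2,v)/\Phi_{T_n}(y_1,v)\to e^{\gamma(y_2-y_1)}\tag{9}$$

for all $y_1,y_2$, uniformly in $v$. We write $T=T_n$.

*Choice of a strategy.* Fix $\delta>0$, and take $\delta'$ from Lemma 6. Choose an open neighborhood $J'$ of $\partial\Lambda(\gamma)$, inside the interior of $J$, on which

$$I(c)\le\gamma c-\Lambda(\gamma)+\delta'/2.$$

By (8), there is $\varepsilon>0$ with $h_T\le h_T^*-2\varepsilon$ on $J\setminus J'$ for large $n$. Let $\Gamma_0$ be the finite set that Lemma 9 below provides for this $\varepsilon$, enlarged by $\gamma$.

Choose $\hat\pi$ with $E[u(y_1+G^{\hat\pi}_T)]=(1+o(1))\Phi_T(y_1,v)$, uniformly in $v$. In case (P), put $\pi=\hat\pi$ and $y=y_1$. In case (N), fix $\eta\in(0,1)$ and put

$$X^\pi=(1-\eta)X^{\hat\pi}+\frac\eta{|\Gamma_0|}\sum_{\gamma'\in\Gamma_0}X^{\gamma'},\qquad y=y_1-\log(1-\eta).$$

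Then $\pi$ is $\gamma'$-protected for every $\gamma'\in\Gamma_0$, and $y+G_T^\pi\ge y_1+G_T^{\hat\pi}$.

*The event $B_\delta(\gamma)$ carries almost all of the utility.* Put $\xi=u(y+G^\pi_T)$ and $B=B_\delta(\gamma)$. By Lemma 9,

$$E[\xi;\ G_T/T\notin J']\le Ke^{(h^*_T-\varepsilon)T}.$$

On $\{G_T/T\in J'\}$ we have

$$\xi\le Ke^{T(h_T^*+I(G_T/T))}\le Ke^{(h_T^*+\delta'/2)T}\,e^{\gamma G_T-\Lambda(\gamma)T}.$$

Now use Lemma 6, and the relation $\log\Phi_T(y_1,v)=Th_T^*+o(T)$ from Lemma 9. For some $\delta''>0$ and large $n$ we get

$$E[\xi;B^c]\le e^{-\delta''T}\Phi_T(y_1,v).\tag{10}$$

*Changing the capital.* Apply Lemma 10 below with $k=y_2-y$. On $B$, the argument of $u$ in that lemma equals $y+G_T$, and

$$|\log D-\gamma k|\le\delta|k|+k^2/(2N).$$

In case (P), we get from (10)

$$\Phi_T(y_2,v)\ge E[D\xi;B]\ge(1-o(1))\,e^{\gamma k-\delta|k|}\,\Phi_T(y_1,v).$$

In case (N), we get from (1)

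$$\Phi_T(y_2,v)\le(1+o(1))\,e^{\gamma k+\delta|k|}\,\Phi_T(y_1,v)+KE[D\xi;B^c].$$

Here $\xi$ is bounded, because $0\in\Gamma_0$. For each $p>1$ we have $\|D\|_p\le e^{(p-1)k^2/(2N)}$. So the last term is at most $K(e^{-\delta''T}\Phi_T(y_1,v))^{1-1/p}$. Since $\Phi_T(y_1,v)\ge e^{-KT}$, this is $o(\Phi_T(y_1,v))$ when $p$ is large.

Let $\delta$ and $\eta$ tend to zero. In each case we obtain one half of (9). Exchanging $y_1$ and $y_2$ gives the other half. □

We now supply the three lemmas. The first determines the exponential growth rate.

**LEMMA 9.** *For each $y$, uniformly in $v$,*

$$T^{-1}\log\Phi_T(y,v)-h_T^*\to0.$$

*Moreover, for $\varepsilon>0$ there is a finite set $\Gamma_0\subset\Gamma$, containing $0$ and $\beta$, with the following property. If $\pi$ is $\gamma'$-protected for all $\gamma'\in\Gamma_0$, and $\hat c$ is the point of $J$ nearest to $G_T/T$, then*

$$E[u(y+G_T);\ \hat c\in J'']\le K\exp\Big(T\big(\sup_{J''}h_T+\varepsilon\big)\Big)\tag{11}$$

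*for every Borel set $J''\subset J$.*

PROOF. Protection gives $E[e^{\gamma'G_T}]\le Ke^{\Lambda(\gamma')T}$ for $\gamma'\in\Gamma_0$. Let $c_0$ and $c_\beta$ be the ends of $J$ that correspond to the exponents $0$ and $\beta$. Thus $I(c_0)=0$ and $I(c_\beta)=\beta c_\beta-\Lambda(\beta)$.

Where $\beta(G_T-c_0T)\le0$, monotonicity gives

$$u(y+G_T)\le Ku(c_0T)=Ke^{Th_T(c_0)}.$$

Where $\beta(G_T-c_\beta T)\ge0$, (1) gives

$$u(y+G_T)\le Ku(c_\beta T)\,e^{\beta(G_T-c_\beta T)},$$

and the right side has expectation at most $Ke^{Th_T(c_\beta)}$.

Cut $J$ into finitely many short intervals. Choose a point $c$ in each, and put $I'(c)$ into $\Gamma_0$. Chebyshev's inequality bounds the probability that $G_T/T$ falls in the interval by $Ke^{-T(I(c)-\varepsilon/2)}$. Together with (1) and (7), this proves (11). Protected strategies exist, so the upper bound for $\Phi_T$ follows.

For the lower bound, fix $c\in J$. The points $(\Lambda'(\gamma),I(\Lambda'(\gamma)))$, taken over the interior points $\gamma$ of differentiability, fill the graph of $I$ over $J$ up to closure and affine pieces. So there are two such exponents $\gamma_1,\gamma_2$, with slopes $c_1,c_2$, and a number $s\in[0,1]$, such that

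$$|sc_1+(1-s)c_2-c|\le\varepsilon,\qquad sI(c_1)+(1-s)I(c_2)\le I(c)+\varepsilon.$$

Use $\rho^{\gamma_1}$ up to time $sT$ and $\rho^{\gamma_2}$ afterwards. Call the resulting log-wealth $\hat G$, and let $\hat Q$ be the corresponding concatenation of $Q^{\gamma_1}$ and $Q^{\gamma_2}$. By Proposition 5(b), with $\hat Q$-probability tending to one,

$$|\hat G_T-cT|\le2\varepsilon T\qquad\text{and}\qquad dP/d\hat Q\ge e^{-T(I(c)+2\varepsilon)}.$$

In case (P), it follows that $\Phi_T(y,v)\ge e^{T(h_T(c)-K\varepsilon)}$ for large $T$. In case (N), (5) shows that every strategy satisfies $G_T\le\hat G_T+\varepsilon T$ with $\hat Q$-probability at least $1-e^{-\varepsilon T}$. Since $u$ is nonincreasing, the same bound follows. By (7), finitely many values of $c$ suffice to conclude. □

**LEMMA 10** (Change of capital). *Let $k\in\mathbb R$, and let $\pi$ be a strategy. In case* (N), *assume that $G^\pi$ is bounded below on $[0,T]$. Put $D=\mathcal E(kM^\tau/N)_T$. In case* (P),

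$$\Phi_T(y+k,v)\ge E\Big[D\,u\Big(y+G_T+k\Big(1-\frac{\langle M\rangle_{\tau\wedge T}}N\Big)\Big)\Big].$$

*In case* (N) *the reverse inequality holds.*

PROOF. First let $\pi$ be simple. Define

$$\tilde W^1=W^1-\frac kN\int_0^{\cdot\wedge\tau}\rho^1ds,\qquad\tilde W^2=W^2.$$

Under the probability with density $D$, the process $\tilde W$ is a Brownian motion, and it generates the same factor. On each interval of the grid, the drift depends only on the values of $\pi$ already chosen and on the path of the factor. By induction over the grid, $W$ is therefore adapted to the filtration of $\tilde W$.

So $\pi$ is a strategy in the market driven by $\tilde W$. Its logarithmic return there is $G_T-k\langle M\rangle_{\tau\wedge T}/N$. Starting it from the capital $e^{y+k}$ gives the claim.

For general $\pi$, use the approximations from the proof of Lemma 3(a). Along them, $G_T$, $M_{\tau\wedge T}$ and $\langle M\rangle_{\tau\wedge T}$ converge in probability. In case (P), apply Fatou's lemma. In case (N), $D$ stays bounded in $L^2$. The factor $u(\cdots)$ is bounded during the stopping step, and bounded in $L^4$ during the averaging step. Hence the expectations converge. □

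**LEMMA 11.** *Let $\gamma$ be as in Theorem 8. If* (9) *holds along $T_n-j$ for every integer $j\ge0$, then the turnpike property with exponent $\gamma$ holds along $(T_n)$.*

PROOF. Fix $j\ge1$, and put $\varphi_n=\Phi_{T_n-j}(0,\cdot)$. By Lemma 3(b), $\operatorname{osc}\log\varphi_n$ is bounded uniformly in $n$ and $j$. By monotonicity,

$$R_n(y,v):=\Phi_{T_n-j}(y,v)/\varphi_n(v)\to e^{\gamma y}$$

locally uniformly in $y$ and uniformly in $v$. We claim that

$$\Phi_{T_n}(y,v)=(1+o(1))\,e^{\gamma y}\,\mathcal N_j\varphi_n(v)\quad\text{uniformly in }v.\tag{12}$$

In case (P), monotonicity and (3) give, for all $y$,

$$|R_n(y,v)-e^{\gamma y}|\le o(1)(1+e^{\beta y}).$$

Since $E[e^{\beta G_j}]$ is bounded over all strategies, (12) follows from Lemma 3(a).

In case (N), monotonicity gives two bounds for each $L$:

$$R_n\ge(e^{\gamma y}\wedge L)-o(1)\ \text{ on }\mathbb R,\qquad R_n\le e^{\gamma y}+o(1)\ \text{ on }[-L,\infty).$$

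Mix any wealth $X$ with the bond by putting $\tilde X_t=(1-\eta)X_t+\eta e^{rt}$. Then $\tilde X\ge\eta$, and

$$e^{\gamma\tilde G_j}\le(1-\eta)^\gamma\,(e^{\gamma G_j}\wedge\eta^\gamma).\tag{13}$$

Apply the first bound and (13) to an arbitrary strategy. Apply the second bound and (13) to the mixture of the optimal strategy for $\mathcal N_j\varphi_n$. Letting $\eta\to0$ gives (12).

By (12) and Proposition 4, letting $j\to\infty$ proves (i). The same argument proves (i) along each sequence $T_n-j$. Hence $\varphi_n=(1+o(1))\kappa_ne^\psi$ for some constants $\kappa_n$.

Now let $\pi_n$ be asymptotically optimal for $x=e^y$. Conditioning at time $j$ shows that

$$E[\Phi_{T_n-j}(y+G^{\pi_n}_j,v_j)]\big/\Phi_{T_n}(y,v)\to1.$$

In case (P), the estimates above yield $E[\zeta^{\pi_n}_j]\to1$. In case (N), they yield the same conclusion after $\pi_n$ is replaced by its mixture with the bond, with weights $\eta_n$ tending to zero slowly enough. We make this replacement for the moment.

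Let $\sigma_n$ be the minimum of $j$ and the first time at which $A=A^{\pi_n}$ reaches $1$. Let $\mathcal E$ denote the stochastic exponential in (4). In case (P), $\zeta\le\mathcal E$, and both are supermartingales. In case (N), $\mathcal E\le\zeta$ and $\zeta$ is bounded, so $\mathcal E$ is a martingale and $\zeta$ a submartingale. In both cases,

$$E\Big[\mathcal E_{\sigma_n}\big|1-e^{-\gamma(1-\gamma)A_{\sigma_n}/2}\big|\Big]\le\big|1-E[\zeta_j]\big|\to0.$$

Moreover,

$$\int_0^{\sigma_n}|\rho_n|^2ds\le K\Big(1+\int_0^j|Z^\gamma|^2ds\Big),$$

so the variables $\log\mathcal E_{\sigma_n}$ are tight. Hence $A_j\to0$ in probability.

Along a subsequence, for almost every $\omega$, the integrand of $A$ tends to zero in $L^1(0,j)$ and almost everywhere. At such points every limit of $\rho_n$ lies in $\Pi_C(a^\gamma)$. The squared distance from $\rho_n$ to this set is at most twice the integrand of $A$ plus $4\operatorname{dist}^2(a^\gamma,C)$. So (ii) follows by uniform integrability on $(0,j)$.

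It remains to remove the mixture in case (N). There the projection is the single point $\rho^\gamma$. Thus $\tilde X_n\to X^\gamma$ uniformly on $[0,j]$, in probability. The mixed strategy equals the original one multiplied by $1-\eta_ne^{rt}/\tilde X_{n,t}$, and this factor tends to $1$ uniformly in probability. So (ii) holds for the original strategies too. □

## 4. The exact criterion.

We now ask for the turnpike property along all horizons.

**THEOREM 12.** *Let $\gamma\ne0$ lie between $0$ and $\bar\gamma$, the value $\bar\gamma$ included. The following statements are equivalent.*

(a) *The turnpike property with exponent $\gamma$ holds as $T\to\infty$.*

(b) *$T^{-1}\log|V_T(x,v)|\to\Lambda(\gamma)$ for one, and hence every, $(x,v)$.*

(c) *$\displaystyle\lim_{T\to\infty}\ \max_{c\in\partial\Lambda(\gamma)}\Big(\frac1T\log|U(e^{cT})|-\gamma c\Big)=0$.*

*In particular, the condition*

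$$\lim_{x\to\infty}\frac{\log|U(x)|}{\log x}=\gamma\tag{14}$$

*is always sufficient. It is also necessary whenever $\Lambda$ is differentiable at $\gamma$, and thus for all but countably many $\gamma$.*

PROOF. By (1), every sequence of real scales $n\to\infty$ has a subsequence along which

$$n^{-1}\log u(nz)\to\ell(z)\quad\text{locally uniformly in }z.$$

The limit $\ell$ is Lipschitz, vanishes at $0$, and has slopes between $0$ and $\bar\gamma$. Along the subsequence, $t\,h_{nt}(c)\to\ell(ct)-tI(c)$ uniformly on $J$. Hence

$$t\,h^*_{nt}\to F(t):=\max_{c\in J}\big(\ell(ct)-tI(c)\big)=\max_{z\in\mathbb R}\big(\ell(z)-tI(z/t)\big).\tag{15}$$

The last equality holds because $I'$ equals $0$ or $\beta$ outside $J$, so the function does not increase as $z$ moves away from $tJ$.

Since $\partial\Lambda(\gamma)\subset(0,\infty)$, condition (c) implies that every such limit $\ell$ satisfies

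$$\ell(z)\le\gamma z\ \text{ for all }z>0,\quad\text{with equality for some }z\in\partial\Lambda(\gamma).\tag{16}$$

Conversely, (16) for all limits $\ell$ implies (c).

(c)⇒(a). By (16),

$$\ell(c)-I(c)\le\gamma c-I(c)\le\Lambda(\gamma)\quad\text{on }J.$$

Equality throughout is attained, and only at points of $\partial\Lambda(\gamma)$. So (8) holds along every sequence of horizons, and Theorem 8 applies.

(a)⇒(b). Statement (i) and (12) give $\Phi_{T+1}(0,v)/\Phi_T(0,v)\to e^{\Lambda(\gamma)}$. This implies (b), for every $(x,v)$ by Lemma 3(b).

(b)⇒(c). By Lemma 9, $F(t)=t\Lambda(\gamma)$ for every limit $\ell$. Given $z>0$, choose $c\in\partial\Lambda(\gamma)$ and put $t=z/c$. Then

$$\ell(z)\le t\big(\Lambda(\gamma)+I(c)\big)=\gamma z.$$

A maximizer $c$ in (15) for $t=1$ satisfies $\ell(c)=\Lambda(\gamma)+I(c)\ge\gamma c$. Equality must hold here, so $c\in\partial\Lambda(\gamma)$. This is (16). □

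**REMARK 13.** Regular variation of $U'$ with index $\gamma-1$ implies (14) for the normalizations of Definition 2, but is much stronger. For small $\varepsilon>0$, the formula

$$\log|U(e^y)|=\gamma y+\varepsilon\sin y$$

defines a smooth, strictly concave utility that is not regularly varying. Its risk aversion oscillates forever. By Theorem 12 it has the turnpike property.

**REMARK 14.** A nonconvex constraint can make (c) strictly weaker than (14). Take one stock with $\sigma=b=1$, $r=0$ and $\tilde C=\{1,3\}$. Then

$$\Lambda(\gamma)=\gamma\max_{\pi\in\tilde C}\big(\pi-(1-\gamma)\pi^2/2\big)$$

has a kink at $\gamma=1/2$. For large $y$, let

$$\log U(e^y)=y/2+\varepsilon y\big(\sin(\omega\log y)-1\big),$$

with $\omega$ large and $\varepsilon\omega$ small. Then (c) holds and (14) fails. The trader can choose among an interval of growth rates, and so can always aim at a peak of his utility.

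**REMARK 15.** We have not treated the exponent $\gamma=0$, nonconvex constraints with negative exponents, or factors such as the Ornstein–Uhlenbeck process that violate Assumption 1(i).

## 5. Utilities without a turnpike.

Condition (c) may fail for every $\gamma$. An example in the unconstrained Black–Scholes model is

$$\log|U(e^y)|=\gamma y+\varepsilon y\sin\log y\quad\text{for large }y.$$

In this section we assume only that the elasticity stays away from zero. That is, for some $\underline\gamma\neq0$ between $0$ and $\bar\gamma$,

$$\big(u(y+h)/u(y)\big)^{1/\underline\gamma}\ge e^h/K,\qquad y,h\ge0.\tag{17}$$

Let $c(T)$ be the largest maximizer of $h_T$, and put

$$\gamma(T)=I'(c(T)).$$

In the unconstrained Black–Scholes model, $\gamma(T)$ is a maximizer over $\gamma\in\Gamma$ of

$$\log\Big|U\Big(\exp\Big(rT+\frac{|\theta|^2T}{2(1-\gamma)^2}\Big)\Big)\Big|-\frac{\gamma^2|\theta|^2T}{2(1-\gamma)^2}.$$

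**THEOREM 16.** *Assume* (17). *All limit points of $\gamma(T)$ lie between $\underline\gamma$ and $\bar\gamma$. There is a Borel set $\mathcal T$ of horizons with*

$$T^{-1}\operatorname{Leb}(\mathcal T\cap[0,T])\to1$$

*and with the following property. If $T_n\in\mathcal T$, $T_n\to\infty$ and $\gamma(T_n)\to\gamma$, then the turnpike property with exponent $\gamma$ holds along $(T_n)$.*

PROOF. Consider a limit $\ell$ as in (15). By (17), its slopes on $(0,\infty)$ lie between $\underline\gamma$ and $\bar\gamma$. At a maximizer $c>0$ of $\ell-I$ over $\mathbb R$, the derivative $I'(c)$ must lie in the same range. This proves the first claim.

*The exponent is unique at almost every time.* The function $F$ is Lipschitz. Let $t$ be a point of differentiability, and let $z=ct$ be a maximizer in (15). The function $t'\mapsto\ell(z)-t'I(z/t')$ touches $F$ from below at $t$. Hence

$$F'(t)=cI'(c)-I(c)=\Lambda(I'(c)).\tag{18}$$

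Since $\Lambda$ is strictly increasing, all maximizers have the same exponent $I'(c)$.

*Sets of density close to one.* Put

$$\omega_T(\varepsilon)=\operatorname{diam}\{I'(c):c\in J,\ h_T(c)\ge h_T^*-\varepsilon\},$$

which is upper semicontinuous in $T$. Take any $\varepsilon_i\to0$ and $n_i\to\infty$. By the preceding paragraph, there is a subsequence along which $\omega_{n_it}(\varepsilon_i)\to0$ for almost every $t$. By dominated convergence it follows that, for each $\delta>0$,

$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \operatorname{Leb}\{t\in[1,2]:\omega_{nt}(\varepsilon)>\delta\}=0.$$

Fix an integer $l\ge1$. For each $i\ge1$, choose $\varepsilon_i>0$ and $k_i$ such that the set $\{T:\omega_T(\varepsilon_i)>1/i\}$ fills a proportion at most $2^{-i}/l$ of every block $[2^k,2^{k+1})$ with $k\ge k_i$. Remove it from these blocks. After doing this for all $i$, call the remaining set $\mathcal T_l$. It misses a proportion at most $1/l$ of every block.

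If $T_n\in\mathcal T_l$, $T_n\to\infty$ and $\gamma(T_n)\to\gamma$, then (8) holds by construction. So (9) holds along every sequence $T_n-j$. Define

$$e(T)=\sum_{1\le i\le T}2^{-i}\Big(1\wedge\sup\Big|\log\frac{\Phi_{T-j}(y,v)}{\Phi_{T-j}(0,v)}-\gamma(T)y\Big|\Big),$$

where the supremum is over all $v$, all $|y|\le i$ and all integers $0\le j\le i$. By compactness of $\Gamma$, we conclude that $e(T)\to0$ along $\mathcal T_l$.

*A set of density one.* Choose an increasing sequence of integers $m_l$ with $e\le1/l$ on $\mathcal T_l\cap[2^{m_l},\infty)$, and put

$$\mathcal T=\bigcup_l\mathcal T_l\cap[2^{m_l},2^{m_{l+1}}).$$

This set has density one, and $e(T)\to0$ along it. Lemma 11 completes the proof. □

Finally, the converse in Theorem 12 also holds when only the portfolios are observed, provided that different exponents prescribe different portfolios.

**COROLLARY 17.** *Assume* (17), *and fix $x$, $v$ and $\gamma\in\Gamma\setminus\{0\}$. Suppose that, for every other $\gamma'\in\Gamma\setminus\{0\}$, the sets $\Pi_C(a^\gamma)$ and $\Pi_C(a^{\gamma'})$ are disjoint on a set of positive $dt\otimes P$-measure. If one asymptotically optimal family $(\pi_T)$ satisfies Definition* 7(ii) *as $T\to\infty$, then statements* (a)–(c) *of Theorem 12 hold.*

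PROOF. Let $\gamma'$ be a limit point of $\gamma(T)$ along $\mathcal T$. By Theorem 16, a subsequence of the strategies approaches both projection sets almost everywhere. These sets are compact, so they meet almost everywhere. Hence $\gamma'=\gamma$, and $\gamma(T)\to\gamma$ along $\mathcal T$.

Since $\mathcal T$ has density one, $\gamma(nt)\to\gamma$ locally in measure as a function of $t$. By (18), every limit in (15) satisfies $F'=\Lambda(\gamma)$ almost everywhere. As $F(0+)=0$, we get $F(1)=\Lambda(\gamma)$. Lemma 9 now gives (b). □

For example, consider the unconstrained Black–Scholes model with $\theta\neq0$, and assume (17). Asymptotically optimal portfolios converge to the Merton portfolio $\rho=\theta/(1-\gamma)$ if and only if $\log|U(x)|/\log x\to\gamma$.

## REFERENCES

[1] Arnaudon, M., Thalmaier, A. and Wang, F.-Y. (2006). Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* **130**.

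[2] Bielecki, T. R. and Pliska, S. R. (1999). Risk-sensitive dynamic asset management. *Appl. Math. Optim.* **39**.

[3] Cox, J. C. and Huang, C.-F. (1992). A continuous-time portfolio turnpike theorem. *J. Econom. Dynam. Control* **16**.

[4] Dybvig, P. H., Rogers, L. C. G. and Back, K. (1999). Portfolio turnpikes. *Rev. Financial Studies* **12**.

[5] Guasoni, P., Kardaras, C., Robertson, S. and Xing, H. (2014). Abstract, classic, and explicit turnpikes. *Finance Stoch.* **18**.

[6] Hakansson, N. H. (1974). Convergence to isoelastic utility and policy in multiperiod portfolio choice. *J. Financial Economics* **1**.

[7] Hata, H., Nagai, H. and Sheu, S.-J. (2010). Asymptotics of the probability minimizing a "down-side" risk. *Ann. Appl. Probab.* **20**.

[8] Hu, Y., Imkeller, P. and Müller, M. (2005). Utility maximization in incomplete markets. *Ann. Appl. Probab.* **15**.

[9] Huang, C.-F. and Zariphopoulou, T. (1999). Turnpike behavior of long-term investments. *Finance Stoch.* **3**.

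[10] Huberman, G. and Ross, S. (1983). Portfolio turnpike theorems, risk aversion, and regularly varying utility functions. *Econometrica* **51**.

[11] Kazamaki, N. (1994). *Continuous Exponential Martingales and BMO*. Lecture Notes in Math. **1579**. Springer.

[12] Kobylanski, M. (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. *Ann. Probab.* **28**.

[13] Kramkov, D. and Schachermayer, W. (1999). The asymptotic elasticity of utility functions and optimal investment in incomplete markets. *Ann. Appl. Probab.* **9**.

[14] Leland, H. (1972). On turnpike portfolios. In *Mathematical Methods in Investment and Finance*. North-Holland.

[15] Liang, G. and Zariphopoulou, T. (2017). Representation of homothetic forward performance processes in stochastic factor models via ergodic and infinite horizon BSDE. *SIAM J. Financial Math.* **8**.

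[16] Mossin, J. (1968). Optimal multiperiod portfolio policies. *J. Business* **41**.

[17] Pham, H. (2003). A large deviations approach to optimal long term investment. *Finance Stoch.* **7**.

[18] Robertson, S. and Xing, H. (2017). Long-term optimal investment in matrix valued factor models. *SIAM J. Financial Math.* **8**.

[19] Ross, S. A. (1974). Portfolio turnpike theorems for constant policies. *J. Financial Economics* **1**.
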